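# Littlewood varieties from Kempf vanishing and the Koszul complex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sam and Weyman attached analogues of determinantal varieties to the classical and exceptional groups. They proved that these varieties are normal with rational singularities and that their coordinate rings satisfy a Cauchy formula. They also found quadratic equations in types $F_4$ and $E_6$ and the minimal free resolution in type $G_2$. We give short proofs of these results, with no machine computation. Normality follows for all types at once from Kempf vanishing and the Koszul complex. For the spherical varieties the argument works in every characteristic.

## 1. Statement and previous work

### 1.1. The varieties

Let $G$ be a split, simple, simply connected group over a field $K$. Everything below commutes with field extension, so we take $K$ algebraically closed. Let $B$ be the Borel subgroup with negative roots. For dominant $\lambda$, the module $\nabla(\lambda)=H^0(G/B,\lambda)$ then has highest weight $\lambda$.

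The *small representation* of $G$ is the Weyl module $V$ with $V^*=\nabla(\varpi)$, where $\varpi$ is given below in Bourbaki's numbering. The number $r_0$ is used only in part (B) of the theorem.

| | $B_n$ | $C_n$ | $D_n$ | $G_2$ | $F_4$ | $E_6$ | $E_7$ | $E_8$ |
|---|---|---|---|---|---|---|---|---|
| $\varpi$ | $\varpi_1$ | $\varpi_1$ | $\varpi_1$ | $\varpi_1$ | $\varpi_4$ | $\varpi_1$ | $\varpi_7$ | $\varpi_8$ |
| $\dim V$ | $2n+1$ | $2n$ | $2n$ | 7 | 26 | 27 | 56 | 248 |
| $r_0$ | $n$ | $n$ | $n-1$ | 2 | 3 | 4 | 5 | 6 |

The weight $\varpi$ is minuscule in types $C_n,D_n,E_6,E_7$. In the other types it is the highest short root, where all roots of $E_8$ count as short.

Choose a set $J$ of simple roots of one of two kinds.

* **(a)** $J$ is a chain $\beta_1,\dots,\beta_{r-1}$ of type $A_{r-1}$ starting at the node of $\varpi$. It is empty if $r=1$. The characteristic is arbitrary.
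* **(b)** $J$ is the subdiagram $C_3\subset F_4$, $D_5\subset E_6$, $D_6\subset E_7$ or $D_7\subset E_8$ containing the node of $\varpi$, and $r=6,10,12$ or $14$ respectively. The characteristic is $0$.

Let $N\subset V^*$ be the sum of the weight spaces whose weights lie outside $\varpi+\mathbb ZJ$. Put
$$Q=V^*/N,\qquad W=Q^*\subset V.$$
The reduced stabilizer $P$ of $W$ contains $B$ and the minimal parabolic subgroups $P_\alpha$ for $\alpha\in J$. Its unipotent radical acts trivially on $Q$, which is the standard $r$-dimensional representation of the group of type $J$. In case (a), the weights of $Q$ are $\varepsilon_1=\varpi$ and $\varepsilon_{i+1}=\varepsilon_i-\beta_i$. For a partition $\lambda$ of length $\ell(\lambda)\le r$ we then put $[\lambda]=\sum\lambda_i\varepsilon_i$.

Let $E$ be a vector space of dimension $m\ge r$. The *Littlewood variety* $Y$ is the image of the proper map
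$$f\colon Z=G\times^P\operatorname{Hom}(E,W)\longrightarrow\operatorname{Hom}(E,V).$$
Let $I$ be its ideal in $A=\operatorname{Sym}(E\otimes V^*)$.

This includes all the varieties of [SW]. For a classical group, $Y$ consists of the maps whose image lies in an isotropic $r$-plane. For $D_n$ with $r=n$, it is either of the two components of that locus. For the exceptional groups, [SW] treats $G_2$ in every characteristic and the others in characteristic $0$.

We use "rational singularities" in the strong sense: there is a resolution $f\colon Z\to Y$ with
$$f_*\mathcal O_Z=\mathcal O_Y,\qquad R^if_*\mathcal O_Z=R^if_*\omega_Z=0\quad(i>0).$$
By duality, $Y$ is then Cohen–Macaulay and $\omega_Y=f_*\omega_Z$ [BK, §3.4]. We write $S_\lambda$ for Schur functors and $S^d=S_{(d)}$ for symmetric powers.

### 1.2. The theorem

The following theorem contains the results announced in the abstract and introduction of [SW]. Part (A) is the general statement.

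**Theorem.**

**(A)** *The variety $Y$ is normal and Cohen–Macaulay with rational singularities, and $f\colon Z\to Y$ is a resolution. In case (a), $K[Y]$ has a $GL(E)\times G$-filtration, split in characteristic $0$, with associated graded module*
$$\bigoplus_{\ell(\lambda)\le r}S_\lambda E\otimes\nabla([\lambda]).$$
*In case (b), $K[Y]=\bigoplus_\lambda S_\lambda E\otimes H^0(G/P,S_\lambda Q)$, and each irreducible summand of $S_\lambda Q$ of highest weight $\mu$ contributes one copy of $\nabla(\mu)$.*

**(B)** *In case (a), suppose that $\operatorname{char}K=0$ and $r\le r_0$. Then $I$ is generated by quadrics and the minors of size $r+1$, hence by quadrics alone if $m=r$. For $r\ge2$ the quadrics are*
$$I_2\cong S^2E\otimes\big(S^2V^*/\nabla(2\varpi)\big)\ \oplus\ \Lambda^2E\otimes\big(\Lambda^2V^*/\nabla(\varepsilon_1+\varepsilon_2)\big).$$

**(C)** *Let $G=G_2$ and $m=2$, and write $Y_r$ for $Y$. In every characteristic, $Y_2$ is Gorenstein of codimension $5$ and $Y_1$ has codimension $7$. Their ideals are minimally generated by $10$ and $24$ quadrics respectively, and both are singular exactly at $0$. The minimal free resolution $F_\bullet$ of $K[Y_2]$ is*
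$$0\to A(-8)\to A(-6)^{10}\to A(-5)^{16}\oplus A(-4)^e\to A(-3)^{16}\oplus A(-4)^e\to A(-2)^{10}\to A,$$
*where $e=1$ in characteristic $2$ and $e=0$ otherwise. In characteristic $0$, the generators of $F_1,\dots,F_5$ are*
$$S_2E\oplus(S_{11}E\otimes V),\quad S_{21}E\otimes(K\oplus V),\quad S_{32}E\otimes(K\oplus V),\quad S_{42}E\oplus(S_{33}E\otimes V),\quad S_{44}E.$$
*For $\ell(\mu)\le2$, replacing each $S_\nu E\otimes A$ by $S_{\mu/\nu}V$ gives a resolution of $\nabla([\mu])$, the Littlewood complex.*

We do not revisit the side results of [SW]. These are the remaining review material on classical groups, the spinor modules, and the tables of resolutions for $r=1$.

### 1.3. Previous proofs and what is new

**Part (A).** In characteristic $0$, normality and rational singularities are a case of Kempf's collapsing theorem [Ke], which rests on complete reducibility and Bott's theorem. In positive characteristic, [SW] argues type by type, using good filtrations and the surjectivity of Cartan products.

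The best general result is due to Lőrincz [L1]. He proves the stronger property of strong $F$-regularity, provided that $K[Y]$ has a good filtration. He verifies this hypothesis when $A$ has a good filtration, for instance when $\operatorname{char}K>\dim V$. His tools include the Donkin–Mathieu tensor product theorem, Steinberg modules and the $F$-regularity of multicones. For the classical groups see also [L2] and [PTW].

Our proof uses none of these tools and does not use Kempf's collapsing theorem. Normality and the vanishing of $R^if_*\mathcal O_Z$ come from two short lemmas about weights, whose only substantial input is Kempf vanishing for line bundles. The vanishing of $R^if_*\omega_Z$ is one application of Kodaira vanishing on a flag variety. Case (a) is obtained for $F_4,E_6,E_7,E_8$ with no restriction on the characteristic.

**Part (B).** The proofs in [SW] cover three copies of $V$ in types $F_4$ and $E_6$. They use Grosshans' degeneration, the quadratic presentation of multicones, and computer calculations of cohomology. We use one differential operator. The case of $E_6$ with $m=r=4$ proves the conjecture in [SW, §7.3], of which I know no earlier proof.

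**Part (C).** The proof in [SW] realizes $Y_2$ as a linear section of the cone over the spinor tenfold and then uses Macaulay2. In characteristic $0$, the resolution of that cone also follows from BGG resolutions of unitary highest weight modules [EH]. We compute the linear syzygies by hand from the composition law of the octonions, and duality gives the rest.

**Sources of the ideas.** The use of $\mathbb P^1$-fibrations in §2 goes back to Demazure [De]. Filtering a minuscule module by its weights is a familiar device from the theory of good filtrations. Section 3 extends Kostant's Casimir argument for highest weight orbits (see [GKR, §1.3]), and related Casimir eigenspaces in $\Lambda^kV$ appear in [LM]. The link between octonions and the spinor tenfold is classical (see [Ch]). The extra syzygy in characteristic $2$ was observed by Schreyer for canonical curves of genus $7$ [Sc].

## 2. Proof of (A)

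For a $B$-module $M$, let $H^i(M)$ be the cohomology of the associated bundle on $G/B$. If $M$ is a $P$-module, this equals the cohomology on $G/P$. Call $M$ *acyclic* if $H^i(M)=0$ for all $i>0$. We use two standard facts.

* **(F1)** Dominant weights are acyclic. This is Kempf vanishing [Ja, II.4.5].
* **(F2)** If $\alpha$ is simple, $M$ is a $P_\alpha$-module and $\langle\lambda,\alpha^\vee\rangle=-1$, then $H^i(M\otimes\lambda)=0$ for all $i$. Indeed, on each fibre $\mathbb P^1$ of $G/B\to G/P_\alpha$ the bundle is a sum of copies of $\mathcal O(-1)$.

Together they show:
$$\text{a weight $\lambda$ is acyclic if }\langle\lambda,\alpha^\vee\rangle\ge-1\text{ for every simple root }\alpha.\tag{1}$$

Call a $P$-module $M$ *positive* if $M\otimes\lambda$ is acyclic for every dominant $\lambda$. The trivial module is positive by (F1). Put $X=E\otimes Q$.

**Lemma 1.** *If $M$ is positive, then so is $M\otimes S^dX$ for every $d$. For $d\ge1$, the multiplication map*
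$$H^0(M\otimes X\otimes S^{d-1}X)\to H^0(M\otimes S^dX)$$
*is surjective.*

*Proof.* We first show that $M\otimes\Lambda^jQ$ is positive. In case (b) it suffices to treat $j=1$, since $\Lambda^jQ$ is a summand of $Q^{\otimes j}$. With this reduction, every weight $\nu$ of $\Lambda^jQ$ satisfies, for simple roots $\alpha$,
$$\langle\nu,\alpha^\vee\rangle\ge-1\quad(\alpha\in J),\qquad\langle\nu,\alpha^\vee\rangle\ge0\quad(\alpha\notin J).\tag{2}$$
The first inequality holds because $\Lambda^jQ$ is minuscule or trivial for the group of type $J$. The second holds because $\nu$ is $j\varpi$ minus a sum of roots in $J$.

For dominant $\lambda$, the $B$-module $M\otimes\Lambda^jQ\otimes\lambda$ is filtered by the modules $M\otimes(\lambda+\nu)$. By (2), either $\lambda+\nu$ is dominant, or $\langle\lambda+\nu,\alpha^\vee\rangle=-1$ for some $\alpha\in J$. So each piece is acyclic, by hypothesis or by (F2).

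The module $\Lambda^jX=\Lambda^j(Q^{\oplus m})$ is a direct sum of tensor products of exterior powers of $Q$. Hence tensoring with it preserves positivity. Now tensor $M$ with the Koszul complex
$$0\to\Lambda^dX\to\Lambda^{d-1}X\otimes S^1X\to\cdots\to X\otimes S^{d-1}X\to S^dX\to0,$$
which is exact in every characteristic. By induction on $d$, all terms except the last are positive. Splitting the complex into short exact sequences from the left shows that the last term is positive and that $H^0$ preserves exactness. ∎

**Lemma 2.** *The module $N$ is positive.*

*Proof.* Let $\lambda$ be dominant. For a weight $\nu$ of $V^*$ and a simple root $\alpha$, we have $\langle\nu,\alpha^\vee\rangle\ge-1$ unless $\nu=-\alpha$. If $\varpi$ is minuscule, the exception never occurs. Then every weight of $N\otimes\lambda$ is acyclic by (1), and we are done.

Suppose that $\varpi$ is the highest short root. It involves every simple root, so the weights of $Q$ are positive roots. Thus $N$ contains all weight spaces of height at most $0$. Filter $N$ by height. By (1), we need only treat the subquotient of heights $0$ and $-1$,
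$$T=V^*_0\oplus\bigoplus_{\alpha\text{ short simple}}V^*_{-\alpha}.$$

The lowering operators give a map $V_0^*\to\bigoplus V^*_{-\alpha}$. It is injective, because the unipotent radical of $B$ fixes only the lowest weight line of $\nabla(\varpi)$ [Ja, II.2.2]. Both sides have dimension $1,1,2,8$ in types $B_n,G_2,F_4,E_8$, so it is bijective. Therefore $T=\bigoplus T_\alpha$, where $T_\alpha$ is the nonsplit $B$-module with weights $0$ and $-\alpha$. In other words, $T_\alpha\otimes\varpi_\alpha$ is the standard two-dimensional $P_\alpha$-module, where $\varpi_\alpha$ is the fundamental weight of $\alpha$.

If $\langle\lambda,\alpha^\vee\rangle\ge1$, both weights of $T_\alpha\otimes\lambda$ are acyclic by (1). If $\langle\lambda,\alpha^\vee\rangle=0$, then $T_\alpha\otimes\lambda=(T_\alpha\otimes\varpi_\alpha)\otimes(\lambda-\varpi_\alpha)$ is acyclic by (F2). ∎

**Normality.** We have $H^i(Z,\mathcal O_Z)=\bigoplus_dH^i(S^dX)$. This vanishes for $i>0$ by Lemma 1 with $M=K$. Put $R=H^0(Z,\mathcal O_Z)$, so that $R_d=H^0(S^dX)$. Multiplication by linear forms factors as
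$$E\otimes V^*\otimes R_{d-1}\longrightarrow H^0(E\otimes Q\otimes S^{d-1}X)\longrightarrow R_d.$$
The first map is surjective because $H^1(N\otimes S^{d-1}X)=0$, by Lemmas 2 and 1. The second is surjective by Lemma 1.

Since $R_0=K$, the map $A\to R$ is surjective, and its kernel is $I$. Hence $K[Y]=R$, which is normal because $Z$ is smooth and connected. As $Y$ is affine, we have shown that $Rf_*\mathcal O_Z=\mathcal O_Y$.

Over the dense open set of maps of rank $r$, the proper map $f$ is injective, hence finite. It is an isomorphism there because $f_*\mathcal O_Z=\mathcal O_Y$. So $f$ is a resolution.

**The coordinate ring.** The Cauchy filtration of $\operatorname{Sym}(E\otimes Q)$ has pieces $S_\lambda E\otimes S_\lambda Q$ with $\ell(\lambda)\le r$, and it splits in characteristic $0$ [We, §2.3]. In case (b), every highest weight of $S_\lambda Q$ is dominant for $G$ by the second inequality in (2). The Borel–Weil theorem then gives the stated formula.

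In case (a), let $\mathcal F\to G/P$ be the bundle of complete flags $W_1\subset\dots\subset W_r=gW$. It is a flag variety of $G$, and $(W_i/W_{i-1})^*$ is the line bundle of weight $\varepsilon_i$. By Borel–Weil and Kempf vanishing for $GL_r$, the line bundle $[\lambda]$ on $\mathcal F$ has direct image $S_\lambda Q$ and no higher direct images. Since $[\lambda]$ is dominant, $S_\lambda Q$ is acyclic and $H^0(S_\lambda Q)=\nabla([\lambda])$. Taking sections of the Cauchy filtration gives the stated filtration of $R$.

**Vanishing for $\omega_Z$.** In characteristic $0$ this is the Grauert–Riemenschneider theorem, so we may assume that we are in case (a). The sheaf $\omega_Z$ is the pullback of $\omega_{G/P}\otimes(\det Q)^m$. The relative canonical bundle of $\mathcal F\to G/P$ has weight $-\sum_k(r+1-2k)\varepsilon_k$. By the Cauchy filtration, it suffices to show for $i>0$ the vanishing of
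$$H^i\big(G/P,\ \omega_{G/P}\otimes(\det Q)^m\otimes S_\lambda Q\big)=H^i(\mathcal F,\ \omega_{\mathcal F}\otimes L),$$
where $L$ has weight $\sum_k(\lambda_k+m+r+1-2k)\varepsilon_k$.

These coefficients decrease strictly, and the last is positive because $m\ge r$. So $L$ is a product of positive powers of all the Plücker bundles $\det W_k^*$. It is ample, since $\mathcal F\to\prod_k\operatorname{Gr}(k,V)$ is injective and hence finite. Kodaira vanishing holds on flag varieties in every characteristic [BK, Theorems 1.2.9 and 2.2.5], so the group vanishes. This proves (A). ∎

## 3. Proof of (B)

**The ideal as a representation.** Because $r\le r_0$, the Dynkin diagram gives $\varepsilon_i=\varpi_{\beta_i}-\varpi_{\beta_{i-1}}$ for $i<r$, with the second term omitted when $i=1$. These weights are extremal. So for $i<r$, the only simple lowering operator that acts nontrivially on $V^*_{\varepsilon_i}$ is that of $\beta_i$. The lowering operators generate $V^*$ from its highest weight vector. Therefore every weight of $N$ is strictly below $\varepsilon_r$ in the dominance order.

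Order a weight basis of $V^*$ so that it begins with the weights $\varepsilon_1,\dots,\varepsilon_r$, and let $\ell(\lambda)\le r$. An entry in row $i$ of a semistandard tableau of shape $\lambda$ has weight at most $\varepsilon_i$, with equality only if the entry is $i$. Hence
$$S_\lambda V^*=\nabla([\lambda])\oplus U_\lambda,$$
where $U_\lambda$ is a sum of modules $\nabla(\mu)$ with $\mu<[\lambda]$. Comparing (A) with $A=\bigoplus S_\lambda E\otimes S_\lambda V^*$ gives
$$I=\bigoplus_{\ell(\lambda)\le r}S_\lambda E\otimes U_\lambda\ \oplus\ \bigoplus_{\ell(\lambda)>r}S_\lambda E\otimes S_\lambda V^*.\tag{3}$$
This identifies $I_2$. The second sum is the ideal of minors of size $r+1$ [We, §6.1]. It remains to show that the first sum lies in $AI_2$.

**The operator.** The Casimir element $C$ of $\operatorname{Lie}G$ acts on $\nabla(\mu)$ by $c(\mu)=(\mu,\mu+2\rho)$. For dominant $\mu<[\lambda]$ we have $c(\mu)<c([\lambda])$.

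The Weyl group of type $J$ permutes the $\varepsilon_i$, so $(\varepsilon_i,\varepsilon_j)=a+b\delta_{ij}$ for some constants $a,b$. Moreover $(\varepsilon_i-\varepsilon_{i+1},2\rho)=(\beta_i,\beta_i)=2b$. Thus, for a further constant $a'$,
$$c([\lambda])=a|\lambda|^2+a'|\lambda|+b\sum_i\lambda_i(\lambda_i+m+1-2i).$$
The last sum is the eigenvalue on $S_\lambda E$ of the Casimir element $C_E$ of $\mathfrak{gl}(E)$. Let $\theta$ be the Euler derivation of $A$, and put
$$D=a\theta^2+a'\theta+bC_E-C.$$
For $\ell(\lambda)\le r$, this operator kills $S_\lambda E\otimes\nabla([\lambda])$ and is invertible on $S_\lambda E\otimes U_\lambda$. So $D(A)$ lies in $I$ and contains the first sum in (3).

Since $D$ is a quadratic expression in derivations, it is a differential operator of order at most $2$. It kills constants and linear forms. Hence, for linear forms $x_1,\dots,x_d$,
$$D(x_1\cdots x_d)=\sum_{i<j}D(x_ix_j)\prod_{k\ne i,j}x_k\ \in\ AI_2.$$
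This proves (B). ∎

## 4. Proof of (C)

For $r=1,2$ we have $\dim G/P=5$. So $\dim Y_r=5+2r$, which gives the codimensions. Until Step 5, let $r=2$ and $R=K[Y_2]$.

### Step 1. Duality

Here $\det Q=\varpi_2$. The five roots of $G/P$ sum to $3\varpi_2$, so $\omega_{G/P}=(\det Q)^{-3}$. With $S=\operatorname{Sym}(E\otimes Q)$, part (A) gives
$$\omega_R=(\det E)^2\otimes H^0\big(S\otimes(\det Q)^{-1}\big)(-4).$$
Multiplication by the $2\times2$ determinant gives an exact sequence
$$0\to\det E\otimes S(-2)\to S\otimes(\det Q)^{-1}\to\bigoplus_dS^dE\otimes S^dQ\otimes(\det Q)^{-1}\to0.$$
The module $S^dQ\otimes(\det Q)^{-1}$ has the same cohomology as the weight $d\varpi_1-\varpi_2$, which is zero by (F2). Hence $\omega_R=(\det E)^3\otimes R(-6)$, and $R$ is Gorenstein. Since $\omega_A=(\det E)^7\otimes A(-14)$, we obtain
$$F_{5-i}\cong\operatorname{Hom}_A\big(F_i,\ (\det E)^4\otimes A(-8)\big).\tag{4}$$

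Let $b_{ij}$ be the number of generators of $F_i$ of degree $j$. The ideal $I$ contains no linear forms, so $F_i$ is generated in degrees at least $i+1$ for $i\ge1$. By (4), for $1\le i\le4$ it is generated in degrees $i+1$ and $i+2$, and $b_{i,i+2}=b_{5-i,6-i}$. To determine all the Betti numbers, it therefore suffices to prove
$$(b_{12},b_{23},b_{34},b_{45})=(10,16,e,0).\tag{5}$$

### Step 2. The quadrics

Let $\mathbb O$ be the split octonions, with norm $q$ and nondegenerate polar form $\langle x,y\rangle=q(x+y)-q(x)-q(y)$. In every characteristic, $G=\operatorname{Aut}\mathbb O$ and $V=1^\perp$, and $\bar v=-v$ for $v\in V$. We use the following basic facts [SV, Chapter 1].

* The norm is multiplicative, so $\langle xy,xz\rangle=q(x)\langle y,z\rangle=\langle yx,zx\rangle$. Also $\langle xy,z\rangle=\langle x,z\bar y\rangle$.
* If $q(x)\ne0$, then left and right multiplication by $x$ are bijective.
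* The associator $(xy)z-x(yz)$ is alternating, and only scalars associate with all pairs of elements.

For $u\in V$ with $q(u)\neq0$, these facts give
$$uV=Vu=u^\perp\subset\mathbb O.\tag{6}$$

Write points of $\operatorname{Hom}(E,V)$ as pairs $(u,v)\in V^2$. No sum of two weights of $W$ is a weight of $\mathbb O$. Therefore $q(u)$, $q(v)$ and the eight coordinates of $uv$ vanish on $Y_2$. These ten quadrics are independent, because the products $uv$ span $\mathbb O$ by (6). By (A),
$$\dim I_2=105-(3\cdot27+14)=10.$$
So they form a basis of $I_2$, and $b_{12}=10$.

### Step 3. Linear syzygies

A linear syzygy is a triple $(c,s,t)$ of linear functions of $(u,v)$, with values in $\mathbb O,K,K$, such that
$$\langle c,uv\rangle=s\,q(u)+t\,q(v).$$
The composition law gives a $16$-dimensional space of them:
$$\sigma(x,y)=\big(xv+uy,\ \langle y,v\rangle,\ \langle x,u\rangle\big),\qquad x,y\in\mathbb O.$$

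To see that there are no others, separate the bidegrees in $(u,v)$. Bidegrees $(3,0)$ and $(0,3)$ contribute nothing. In bidegree $(2,1)$ the equation is
$$\langle c(u),uv\rangle=s(v)\,q(u).\tag{7}$$
Choose $y\in\mathbb O$ with $s(v)=\langle y,v\rangle$. Then $c(u)-uy$ is orthogonal to $uV$. By (6), it is a multiple of $u$ for general $u$, hence for all $u$. Being linear in $u$, it equals $\kappa u$ for a constant $\kappa$. Replacing $y$ by $y+\kappa$ does not change $s$. Thus
$$\text{every solution of (7) has the form }c(u)=uy,\quad s(v)=\langle y,v\rangle.\tag{8}$$
Bidegree $(1,2)$ is symmetric. Hence $b_{23}=16$.

### Step 4. Linear second syzygies

A linear relation among the sixteen syzygies is a pair of linear maps $x,y\colon V^2\to\mathbb O$ with
$$xv+uy=0,\qquad\langle y,v\rangle=\langle x,u\rangle=0.\tag{9}$$
Setting $u=0$, and then $v=0$, shows that $x=x(u)$ and $y=y(v)$. Pairing the first equation with $u$ gives
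$$\langle x(u),uv\rangle=\langle y(v),1\rangle\,q(u).$$
By (8), $x(u)=ua$ for some $a\in\mathbb O$. Setting $v=u$ in (9) and using $(ua)u=u(au)$ gives $y(u)=-au$. The first equation of (9) now says that $(ua)v=u(av)$ for all $u,v\in V$.

This forces $a$ to be a scalar. Indeed, the form $\phi(x,y,z,w)=\langle(xy)z-x(yz),w\rangle$ on $\mathbb O$ is alternating, because the associator is alternating and
$$\phi(x,y,z,x)=\langle xy,x\bar z\rangle-q(x)\langle yz,1\rangle=0.$$
The $3$-form $\phi(a,\cdot,\cdot,\cdot)$ vanishes on $V\wedge V\wedge\mathbb O$. This is all of $\Lambda^3\mathbb O$, since $V$ is a hyperplane. So $a$ associates with all pairs, and $a\in K$.

For scalar $a$, the first equation of (9) holds, and the other two say that $2a=0$. Hence $b_{34}=e$. A single nonzero element of a free $A$-module has no syzygies, so $b_{45}=0$. This proves (5). In particular, the ten quadrics generate $I$.

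### Step 5. The remaining assertions

In characteristic $0$ we have $\mathbb O=K\oplus V$. By Step 2, the generators of $F_1$ have $GL(E)$-weight spaces $K,\mathbb O,K$ in bidegrees $(2,0),(1,1),(0,2)$. By Step 3, those of $F_2$ have weight spaces $\mathbb O,\mathbb O$ in bidegrees $(2,1),(1,2)$. This identifies $F_1$ and $F_2$, and (4) gives $F_3,F_4,F_5$.

The multiplicity space of $S_\mu E$ in $S_\nu E\otimes A$ is $S_{\mu/\nu}V^*\cong S_{\mu/\nu}V$, and in $R$ it is $\nabla([\mu])$. Taking these multiplicity spaces in $F_\bullet\to R$ gives the Littlewood complex.

The variety $Y_1$ is the cone over the Segre product of $\mathbb P^1$ and the smooth quadric $q=0$ in $\mathbb P(V)$. So it is smooth away from $0$. Modulo the $21$ minors of size $2$, the ring $A$ becomes $\bigoplus_dS^dE\otimes S^dV^*$. There the ideal of $Y_1$ is generated by $S^2E\otimes q$. This gives $21+3=24$ minimal quadrics.

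On the open subset $u\ne0$ of $Y_2$, the equation $q(v)=0$ follows from $uv=0$. The latter equation is linear in $v$. It has constant rank, because $G$ is transitive on the nonzero isotropic vectors $u\in V$. So this open subset is a vector bundle over a $G$-orbit and is smooth. The same holds where $v\ne0$. Finally, both $Y_1$ and $Y_2$ are singular at $0$, being proper cones with no linear equations. This proves (C). ∎
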